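\documentclass[12pt,preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The 1D parabolic-parabolic Patlak-Keller-Segel model of chemotaxis:
solitons for arbitrary diffusion coefficient and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional parabolic-parabolic Patlak-Keller-Segel model is known to have travelling solitons when the ratio $\alpha$ of the chemical and cell diffusion coefficients equals two. We classify its travelling waves with nonnegative density for every $\alpha>0$ and find exactly one soliton for each velocity and mass. For $\alpha\ge1$ all moving solitons are nonlinearly asymptotically stable, with an exponential rate in a weighted norm. For $\alpha<1$ those of small mass remain stable, but for small $\alpha$ there are linearly unstable ones. The soliton at rest has the Korteweg-de Vries shape. For every $\alpha$ it attracts, up to translation, arbitrarily large perturbations of finite energy.
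\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the model of Patlak \cite{P} and of Keller and Segel \cite{KS} for cells that drift towards a chemical which they produce themselves. If the chemical does not decay, the cell density $u$ and the concentration $v$ satisfy
\[
\left\{
\begin{aligned}
u_t&=\nabla\cdot(\delta_1\nabla u-\eta_1u\nabla v),\\
v_t&=\delta_2\nabla^2v+\eta_2u.
\end{aligned}\right.
\]
Here $\delta_1,\delta_2>0$ are the diffusion coefficients, $\eta_1>0$ is the sensitivity and $\eta_2>0$ is the production rate. Rescaling $t$, $u$ and $v$ leaves the single parameter $\alpha=\delta_2/\delta_1$.

In one dimension Shubina \cite{S1} found that the travelling wave reduction passes the Painlev\'e test only for $\alpha=2$, solved it there in Bessel functions, and obtained a $\sech^2$ soliton. The later papers \cite{S2,S3} give a one-parameter family of positive solitons of this model, again for $\alpha=2$. We know of no classification for other $\alpha$, and of no stability result for these waves at any $\alpha$. Stability and instability have been studied for the different waves of models with singular sensitivity \cite{JLW,LLW,Me,DHM}. The stationary $\sech^2$ profile is classical. For the parabolic-elliptic model, which reduces to the Burgers equation, see \cite{Ch}. For spikes and convergence to equilibrium on a bounded interval, see \cite{KKW,IOY}.

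Below we remove the restriction $\alpha=2$ (Theorem~1) and study the solitons as solutions of the full time-dependent system (Theorems~2--4). The use of an antiderivative with the weight $1/U$, where $U$ is the density profile, is taken from \cite{JLW,LLW}. In our model the coupling terms in that energy add instead of cancelling, and the main step is the identity (\ref{hardy}) which controls them. The functional (\ref{F}) is a form of the usual free energy \cite{NSY} adapted to the whole line.

\section{Soliton Solutions and Their Stability}

The system to be studied is
\begin{equation}\label{pks}
\left\{
\begin{aligned}
u_t&=u_{xx}-(uv_x)_x,\\
v_t&=\alpha v_{xx}+u,
\end{aligned}\right.
\qquad x\in\mathbb R,\quad t\ge0,\quad \alpha>0.
\end{equation}
Put $u=U(y)$, $v=V(y)$, $y=x-ct$ and $W=V'$. One integration gives
\begin{equation}\label{ode}
U'=(W-c)U-\lambda,\qquad \alpha W'=-cW-U,
\end{equation}
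where $\lambda$ is a constant. By a \emph{wave} we mean a solution of (\ref{ode}) on all of $\mathbb R$ with $U\ge0$, $U\not\equiv0$. No condition at infinity is imposed. We identify waves that differ by a translation or by a constant added to $V$. By reflection we may take $c\ge0$. Integrals without limits are over $\mathbb R$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{All travelling waves}

\begin{theorem}
Let $\alpha>0$ and $c>0$.

(i) For $\lambda=0$ the waves are solitons, one for each mass $M=\int U\in(0,\infty)$. The density has a single maximum, and $0<U\le Ce^{-c|y|}$. As $y\to+\infty$, $W\to0$ and $V$ has a finite limit. After a translation, $V\sim-e^{-cy/\alpha}$ as $y\to-\infty$.

(ii) For $\lambda<0$ there are exactly two waves. One is the constant state $U=U_*$, $W=-U_*/c$, where $U_*=c^2(\sqrt{1/4-\lambda/c^3}-1/2)$. The other is a front with $U(-\infty)=0$ that tends to this state as $y\to+\infty$.

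(iii) For $\lambda>0$ there are no waves.

For $c=0$ the only waves are
\begin{equation}\label{rest}
U=2\alpha k^2\sech^2kx,\qquad e^V=\sech^2kx,\qquad M=4\alpha k,\quad k>0.
\end{equation}
In every case $V$ is unbounded below.
\end{theorem}

\noindent\emph{Proof.} If $c=0$, the nonnegative function $U+\alpha W^2/2$ has derivative $-\lambda$. Hence $\lambda=0$ and this function is a constant $2\alpha k^2$. Then $W'=W^2/2-2k^2$ with $|W|<2k$, which gives (\ref{rest}).

Let $c>0$. The function $e^{cy/\alpha}W$ is nonincreasing, so $\limsup_{y\to+\infty}W\le0$. For $\lambda>0$ we would get $U'\le-\lambda$ for large $y$, which proves (iii).

Now let $\lambda\le0$. Then $U>0$ everywhere, by the first equation of (\ref{ode}). Let $A\in(-\infty,+\infty]$ be the limit of $e^{cy/\alpha}W$ at $-\infty$. If $A>0$, then $W\to+\infty$ and $U'\ge|\lambda|$ near $-\infty$. This forces $\lambda=0$ and shows that $U$ is bounded near $-\infty$. Thus $A$ is always finite, and
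\begin{equation}\label{W}
W(y)=Ae^{-cy/\alpha}-\frac1\alpha\int_{-\infty}^ye^{-c(y-s)/\alpha}U(s)\,ds .
\end{equation}

If $A\le0$, then $W<0$, and we claim that $U<|\lambda|/c$. Wherever $U\ge|\lambda|/c$ we have $U'\le WU<0$. So if this happens at $y_1$, it happens on all of $(-\infty,y_1]$, and $U$ decreases there. Then (\ref{W}) gives $W\le-U/c$, whence $(1/U)'\ge1/c$ on that half-line. This contradicts $U>0$ and proves the claim. In particular, $A>0$ if and only if $\lambda=0$.

\emph{The case $\lambda<0$.} Since $U$ is bounded and $W<0$,
\begin{equation}\label{Ufront}
U(y)=|\lambda|\int_{-\infty}^y\exp\Big(\int_s^y(W-c)\Big)\,ds .
\end{equation}
If $A<0$, translate so that $A=-1$. On $(-\infty,y_0]$, formulas (\ref{W}) and (\ref{Ufront}) map the set of continuous functions with $0\le U\le|\lambda|/c$ into itself. The Lipschitz constant in the supremum norm is at most $|\lambda|c^{-1}e^{2cy_0/\alpha}$. For $y_0$ sufficiently negative there is therefore exactly one solution, and it has $U(-\infty)=0$. To the right it stays in the region $0<U<|\lambda|/c$, $W<0$, and remains bounded.

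The only equilibrium with $U\ge0$ is $(U_*,-U_*/c)$. Its Jacobian has negative trace and positive determinant, so it is a sink. The vector field (\ref{ode}) divided by $U$ has divergence $\lambda/U^2-c/(\alpha U)<0$, so there are no cycles. By the Poincar\'e-Bendixson theorem the solution tends to the sink. If $A=0$, the orbit is bounded in both directions. Its backward limit set then contains the sink, so the orbit is the sink itself. This proves (ii).

\emph{The case $\lambda=0$.} Translate so that $A=c/\alpha$. Near $-\infty$ the density decays faster than any exponential, because $U'/U=W-c$. Integrating (\ref{W}), we can write
\[
V=-e^{-cy/\alpha}+\psi,\qquad U=BGe^\psi,\qquad G(y)=\exp(-cy-e^{-cy/\alpha}),
\]
where $B>0$ and
\begin{equation}\label{volt}
\psi(y)=-\frac Bc\int_{-\infty}^y\big(1-e^{-c(y-s)/\alpha}\big)G(s)e^{\psi(s)}\,ds .
\end{equation}
The function $G$ is integrable and $e^\psi$ is Lipschitz on $\psi\le0$. Hence for each $B>0$ this Volterra equation has a unique solution, given by uniformly convergent iteration. It depends smoothly on $B$ in $C([-\infty,+\infty])$, and it defines a wave. Since $\psi$ decreases from $0$ to $-M/c$, the stated asymptotics follow, and
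\[
Be^{-M/c}\int G\le M\le B\int G .
\]
So $M\to0$ as $B\to0$, and $M\to\infty$ as $B\to\infty$.

For $p=U'/U=W-c$ we have $\alpha(e^{cy/\alpha}p)'=-e^{cy/\alpha}(c^2+U)$. Thus $p$ changes sign exactly once, from plus to minus, and $U$ has a single maximum.

It remains to show that $dM/dB>0$. Put $\chi=1+B\,\partial_B\psi$. Then
\[
B\frac{dM}{dB}=\int U\chi=c\,\big(1-\chi(+\infty)\big).
\]
Both $\chi$ and $p$ solve $\alpha f''+cf'+Uf=0$. At $-\infty$ we have $\chi\to1$ and $\chi'\to0$. Evaluating the constant weighted Wronskian there gives
\[
e^{cy/\alpha}(p\chi'-p'\chi)=cA/\alpha>0 .
\]
If $\chi$ has no zero, then $\int U\chi>0$. Otherwise $\chi'<0$ at its first zero, so $p<0$ there and at all later points. Then $\chi'<0$ at every zero. Hence there is only one zero, and $\chi(+\infty)\le0$. In both cases $dM/dB>0$.

Finally, $V\to-\infty$ as $y\to-\infty$ in (i), and as $y\to+\infty$ in (ii). \hfill$\square$

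\medskip
For $\alpha=2$ the solitons are those of \cite{S1,S2}:
\begin{equation}\label{two}
U=c^2z^2\sech^2(z+\zeta),\qquad e^V=\sech^2(z+\zeta),\qquad z=\tfrac12e^{-cy/2}.
\end{equation}
Their mass is $M=2c\ln(1+e^{-2\zeta})$. The soliton of \cite{S1} has $\zeta=\frac12\ln\frac2\pi$.

\subsection{Stability of moving solitons}

Fix a soliton with $c>0$ and let $h=\max U$. Mass is conserved, so we compare a solution with the soliton of its own mass. In the moving frame we write $u=U+n_y$ and $v=V+\varphi$. Then (\ref{pks}) becomes
\begin{equation}\label{pert}
\left\{
\begin{aligned}
n_t&=U(n_y/U)_y-(U+n_y)\varphi_y,\\
\varphi_t&=\alpha\varphi_{yy}+c\varphi_y+n_y .
\end{aligned}\right.
\end{equation}
For $a\ge0$ we measure the perturbation by
\[
N^2=\|n\|_U^2+\|e^{ay/2}\varphi\|^2+\|\varphi_y\|^2,
\qquad \|n\|_U^2=\int\frac{n^2}{U}.
\]
Up to constants, the norm $\|\cdot\|_U$ dominates the $L^1$ and $L^2$ norms.

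\begin{theorem}
Suppose that $\alpha\ge1$, with $c>0$ and $M>0$ arbitrary, or that $\alpha<1$ and $h<\alpha c^2/4$. There is $a_0>0$ such that the following holds for each $a\in[0,a_0]$. If $N(0)$ is small enough, then the solution of (\ref{pert}) is global, $N(t)\le CN(0)$, and
\[
\|u-U\|_U+\|v_y-V'\|_\infty\to0\qquad(t\to\infty).
\]
If $a>0$, then for some $\gamma>0$
\[
\|u-U\|_U+\|e^{ay/2}(v-V)\|\le CN(0)e^{-\gamma t},\qquad t\ge1 .
\]
\end{theorem}

The theorem covers the whole family (\ref{two}). Since $U\le BG$, it also covers all sufficiently small masses for every $\alpha$. No shift of the limit occurs, because a translation changes the growing part of $V$ and so has $N=\infty$.

\medskip
\noindent\emph{Proof.} We begin with the quadratic form
\[
Q(n)=\int\frac{n_y^2}{U}-\frac1\alpha\int n^2 .
\]
For a constant $\theta$ put $\beta=(W-\theta)/U$. Equations (\ref{ode}) give
\[
-\beta'-U\beta^2=\frac1\alpha+\frac{K_\theta}{U},\qquad
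K_\theta=\Big(\frac c\alpha+\theta-c\Big)W+\theta(c-\theta).
\]
Expanding the square and integrating by parts, we obtain for $n\in C_c^\infty$
\begin{equation}\label{hardy}
Q(n)=\int\frac{\big(n_y-(W-\theta)n\big)^2}{U}+\int K_\theta\frac{n^2}{U}.
\end{equation}
This implies $\|n\|_U^2\le CQ(n)$ in each of the cases of the theorem.

For $\alpha>1$ take $\theta=c(1-1/\alpha)$. The profile drops out of $K_\theta$, leaving $K_\theta=c^2(\alpha-1)/\alpha^2>0$.

For $\alpha<1$ take $\theta=c/2$. By (\ref{W}), $W\ge-h/c$, so $K_\theta\ge c^2/4-h/\alpha>0$.

For $\alpha=1$ the choice $\theta=c/2$ gives $K_\theta\ge c^2/8$ outside a compact interval. On that interval we use $\theta=0$, for which $Q=\int(n_y-Wn)^2/U$. Integrating $(ne^{-V})_y$ from $y$ to $+\infty$ gives the missing bound
\[
n(y)^2\le Q(n)\,e^{2V(y)}\int_y^\infty Ue^{-2V}.
\]

In all cases $\|n_y\|_U^2\le Q+(h/\alpha)\|n\|_U^2$. Therefore, for some $d>0$,
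\begin{equation}\label{coer}
Q(n)\ge4dD,\qquad D=\|n\|_U^2+\|n_y\|_U^2 .
\end{equation}
By cutting off and mollifying, this extends to all $n$ with $D<\infty$.

\emph{Local solutions.} Put $\omega=\varphi_y$. The second equation of (\ref{pert}) gives
\[
\frac d{dt}\|\omega\|^2+\alpha\|\omega_y\|^2\le\frac1\alpha\|n_y\|^2\le\frac h\alpha D .
\]
Since $\|\omega\|_\infty^2\le\|\omega\|\,\|\omega_y\|$, it follows that
\begin{equation}\label{om}
\|\omega(t)\|^4+I(t)\le C\Big(\|\omega(0)\|^2+\int_0^tD\Big)^2,
\qquad I(t)=\int_0^t\|\omega\|_\infty^4 .
\end{equation}
The operator $n\mapsto-U(n_y/U)_y$ is self-adjoint for $\|\cdot\|_U$, with form $\|n_y\|_U^2$. Given $\omega$ in the unit ball of $L^2(0,T;L^\infty)$, the first equation of (\ref{pert}) is linear. It has a unique solution with $\sup\|n\|_U^2+\int_0^TD$ finite. The second equation then produces a new $\omega$, whose norm in $L^2(0,T;L^\infty)$ is $O(T^{1/4})$ by (\ref{om}). Differences obey the same estimates. So this map is a contraction for small $T$, and the solution continues as long as $N$ is bounded. The maximum principle preserves $u\ge0$.

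\emph{The energy estimate.} Let $\rho=e^{ay}$ with $0\le a\le\min\{c/2,c/(2\alpha)\}$. Then $\rho U$ and $U/\rho$ are bounded. From (\ref{pert}),
\begin{align}
\frac12\frac d{dt}\|n\|_U^2&=-\|n_y\|_U^2-\int n\omega-\int\frac{\omega nn_y}{U},\label{e1}\\
\frac12\frac d{dt}\int\rho\varphi^2&=-\alpha\int\rho\omega^2-\frac{a(c-\alpha a)}2\int\rho\varphi^2-\int\rho n(\omega+a\varphi).\label{e2}
\end{align}
We add these identities and use
\begin{gather*}
-\alpha\rho\omega^2-(1+\rho)n\omega\le\frac{n^2}\alpha\Big(1+\sinh^2\frac{ay}2\Big),\qquad
a|n\varphi|\le\frac{ac}8\varphi^2+\frac{2a}cn^2,\\
\Big|\int\frac{\omega nn_y}U\Big|\le dD+C\|\omega\|_\infty^4\|n\|_U^2 .
\end{gather*}
The term $\alpha^{-1}\int n^2$ combines with $-\|n_y\|_U^2$ to give $-Q(n)$. Because $U\le Ce^{-c|y|}$, we can choose $a_0$ so small that
\[
U\Big(\frac1\alpha\sinh^2\frac{ay}2+\frac{2a}c\rho\Big)\le d
\qquad(y\in\mathbb R,\ 0\le a\le a_0).
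\]
For $E=\frac12\|n\|_U^2+\frac12\int\rho\varphi^2$, inequality (\ref{coer}) now yields
\begin{equation}\label{E}
E'+2dD+\frac{ac}8\int\rho\varphi^2\le C\|\omega\|_\infty^4E .
\end{equation}
As long as $I(t)\le1$, Gronwall's inequality gives $E(t)+\int_0^tD\le CN(0)^2$. Then (\ref{om}) gives $\|\omega\|^4+I\le CN(0)^4$, which is less than $1/2$ for small $N(0)$. Hence these bounds hold for all $t$, the solution is global, and $N(t)\le CN(0)$.

\emph{Convergence.} Let $H=\|n_y\|_U^2=\|u-U\|_U^2$. Multiplying the first equation of (\ref{pert}) by $-(n_y/U)_y$ and integrating gives $H'\le\int U\omega^2+\|\omega\|_\infty^2H$. We apply Gronwall's inequality and average over the starting time to get
\begin{equation}\label{H}
H(t+1)\le C\int_t^{t+1}\Big(D+\int U\omega^2\Big).
\end{equation}
Both $D$ and $\|\omega\|_\infty^4$ are integrable in time, so $H\to0$. For $t-1\le s\le t$, Duhamel's formula gives
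\[
\|\omega(t)\|_\infty\le\|\omega(s)\|_\infty+C\int_s^t(t-\tau)^{-3/4}\|n_y(\tau)\|\,d\tau .
\]
Averaging over $s$ shows that $\|\omega(t)\|_\infty\to0$.

If $a>0$, then (\ref{E}) gives $E(t)+\int_t^\infty D\le CN(0)^2e^{-2\gamma t}$ with $\gamma=\min\{d,ac/8\}$. By (\ref{e2}), the same bound holds for $\int_t^{t+1}\!\int\rho\omega^2$. By (\ref{H}), it holds for $H(t+1)$. \hfill$\square$

\subsection{Instability for slow chemical diffusion}

Some restriction on the parameters in Theorem~2 is necessary.

\begin{theorem}
There are $\alpha_0,\mu_*>0$ with the following property. For all $\alpha\in(0,\alpha_0)$ and $c>0$ there is a soliton of velocity $c$ for which the linearization of (\ref{pert}) has a nonzero solution $e^{\sigma t}(n,\varphi)$ with
\[
{\rm Re}\,\sigma\ge\mu_*c^2/\alpha,\qquad \|n\|_U+\|n_y\|_U<\infty,\qquad\varphi\in H^2 .
\]
\end{theorem}

\noindent\emph{Proof.} The symmetry $(u,v)\mapsto(c^2u,v)(cx,c^2t)$ allows us to take $c=1$. Put $y=\alpha s$ and $U=P_\alpha(s)/\alpha$, and let primes denote $d/ds$. For $\ell=\ln P_\alpha$, system (\ref{ode}) with $\lambda=0$ reads
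\begin{equation}\label{inner}
\ell''+\ell'+\alpha+e^\ell=0 .
\end{equation}
Take the solution with $\ell(0)=\ln b$ and $\ell'(0)=0$, where $b$ will be fixed below. It exists on $\mathbb R$ for all $\alpha\ge0$, because $(\ell'^2/2+e^\ell)'=-\ell'^2-\alpha\ell'$. For $\alpha>0$ it is a soliton, by Theorem~1. Since $e^s\ell'$ is strictly decreasing, $P_\alpha$ increases for $s<0$, decreases for $s>0$, and tends to zero at $-\infty$.

For $\alpha=0$ we have $\ell'+\ell=\ln b-\int_0^sP_0$. If $P_0$ were integrable, $\ell$ would be bounded on $s\ge0$, which contradicts the integrability of $e^\ell$. Thus $\ell'+\ell\to-\infty$, and
\begin{equation}\label{P0}
\int P_0=\infty,\qquad P_0(\pm\infty)=0 .
\end{equation}
Continuous dependence and the monotonicity of the tails show that $P_\alpha\to P_0$ uniformly as $\alpha\to0$.

As $b\to\infty$, (\ref{inner}) shows that $b^{-1}P_0(r/\sqrt b)\to\sech^2(r/\sqrt2)$ locally uniformly. By the variational principle we can therefore fix $b$ so large that $\partial_s^2+P_0-1/4$ has an eigenvalue $\mu_0>0$. Its eigenfunction $g$ decays at every exponential rate less than $\sqrt{\mu_0+1/4}$. Hence $\varphi_0=e^{-s/2}g$ belongs to $H^2$, and
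\begin{equation}\label{phi0}
\varphi_0''+\varphi_0'+P_0\varphi_0=\mu_0\varphi_0 .
\end{equation}

With $\sigma=\mu/\alpha$ and $\xi=n_y/U-\varphi$, the eigenvalue problem takes the form
\begin{equation}\label{eig}
\mu\varphi=\varphi''+\varphi'+P_\alpha(\varphi+\xi),\qquad
(P_\alpha\xi')'=\alpha\mu P_\alpha(\varphi+\xi).
\end{equation}
Conversely, a solution of (\ref{eig}) gives an eigenfunction through $n=U\xi_y/\sigma$, for which $n_y=U(\varphi+\xi)$.

Let $|\mu-\mu_0|\le\mu_0/2$ and $\|\varphi\|\le1$. By the Lax-Milgram lemma, the second equation has a unique solution $\xi\in H^1(P_\alpha ds)$, analytic in $\mu$. Testing it with $\bar\xi$ gives
\[
\int P_\alpha|\xi|^2\le C,\qquad\int P_\alpha|\xi'|^2\le C\alpha .
\]
The oscillation of $\xi$ on a fixed interval $[-L,L]$ is thus $O(\sqrt\alpha)$. Consequently, uniformly in $\mu$ and $\varphi$,
\[
\limsup_{\alpha\to0}\|P_\alpha\xi\|^2\le
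C\,\frac{\int_{-L}^LP_0^2}{\int_{-L}^LP_0}+C\sup_{|s|\ge L}P_0 .
\]
By (\ref{P0}), the right side tends to zero as $L\to\infty$. So the operator $\varphi\mapsto P_\alpha\xi$ tends to zero in norm on $L^2$.

The resolvent $R_\mu=(\mu-\partial_s^2-\partial_s)^{-1}$ is analytic for ${\rm Re}\,\mu>0$. System (\ref{eig}) is equivalent to
\[
T_\alpha(\mu)\varphi:=\varphi-R_\mu P_\alpha(\varphi+\xi)=0 .
\]
We have shown that $T_\alpha(\mu)\to T_0(\mu)={\rm Id}-R_\mu P_0$ in norm, uniformly in the disc. The operator $R_\mu P_0$ is compact, and $T_0(\mu)$ is invertible for large real $\mu$. By the analytic Fredholm theorem, $T_0$ is invertible on a small circle around $\mu_0$.

Suppose that $T_\alpha$ were invertible everywhere inside this circle along a sequence $\alpha\to0$. The maximum principle would bound $T_\alpha(\mu_0)^{-1}$ uniformly. This is impossible, because $T_\alpha(\mu_0)\varphi_0\to0$ by (\ref{phi0}). So for every small $\alpha$ some $T_\alpha(\mu)$ with ${\rm Re}\,\mu\ge\mu_0/2$ is not invertible. It is a compact perturbation of an operator close to the identity, and therefore has a nonzero kernel. This proves the theorem with $\mu_*=\mu_0/2$. \hfill$\square$

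\subsection{The soliton at rest}

In (\ref{two}) the Korteweg-de Vries profile appears in the auxiliary variable $z$. In (\ref{rest}) it appears in $x$ itself, for every $\alpha$. For this soliton no smallness of the perturbation is needed.

\begin{theorem}
Let $\alpha,M>0$, and let $(U,V)$ be given by (\ref{rest}). Suppose that
\[
0\le u_0\in L^2,\qquad\int u_0=M,\qquad\int|x|u_0<\infty,\qquad v_0'-V'\in L^2 .
\]
Then the solution of (\ref{pks}) is global. If $X(t)$ is the median of $u(\cdot,t)$, then as $t\to\infty$
\[
u(\cdot+X(t),t)\to U\ \text{ in }L^1\cap L^\infty,\qquad
v_x(\cdot+X(t),t)\to V'\ \text{ in }L^\infty .
\]
In particular, $e^{v(x+X(t),t)-v(X(t),t)}\to\sech^2kx$.
\end{theorem}

\noindent\emph{Proof.} The function $\omega=v_x-V'$ solves $\omega_t=\alpha\omega_{xx}+(u-U)_x$, and $V'$ is bounded. The contraction argument used above therefore gives a local solution with $(u,\omega)\in L^2\times L^2$, which continues while $\|u\|$ is bounded. For $t>0$ it is smooth and $u>0$. Since $v_x\in L^2(0,T;L^\infty)$, the mass is conserved, the first moment stays finite, and $\int_0^T\!\int u_x^2/u<\infty$. These facts justify the computation below.

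Introduce
\[
m=\int_{-\infty}^xu-\frac M2,\qquad q=v_x+\frac m\alpha,\qquad
\Xi=\frac{u_x}u+\frac m\alpha,\qquad J=u(q-\Xi).
\]
For the soliton, $m$ equals $\bar m=\frac M2\tanh kx=-\alpha V'$. Since $m-\bar m\in L^1\cap L^\infty$, we have $q\in L^2$. System (\ref{pks}) gives $m_t=-J$ and $q_t=\alpha q_{xx}-J/\alpha$. Set
\begin{equation}\label{F}
F=\int u\ln u+\frac\Gamma{2\alpha}+\frac\alpha2\|q\|^2,\qquad
\Gamma=\int\Big(\frac{M^2}4-m^2\Big).
\end{equation}
Then
\[
F'=\int J(\Xi-q)-\alpha^2\|q_x\|^2=-\int\frac{J^2}u-\alpha^2\|q_x\|^2 .
\]
Because $m(X)=0$, we have $\int|x-X|u=\int(M/2-|m|)\le2\Gamma/M$. Also $\int u\ln u\ge-\varepsilon\int|x-X|u-C_\varepsilon$ for every $\varepsilon>0$. It follows that
\begin{equation}\label{bd}
\int|x-X|u+\|q\|^2+\int_0^t\Big(\int\frac{J^2}u+\|q_x\|^2\Big)\le C,
\end{equation}
with $C$ independent of $t$.

At fixed mass, the Gagliardo-Nirenberg inequalities read $\|u\|_\infty\le C\|u_x\|^{2/3}$ and $\|u\|\le C\|u_x\|^{1/3}$. Hence
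\[
\frac12\frac d{dt}\|u\|^2\le-\|u_x\|^2+\|u_x\|\Big(\|q\|\,\|u\|_\infty+\frac M{2\alpha}\|u\|\Big)
\le C-C^{-1}\|u\|^6 .
\]
So $\|u\|$ is bounded and the solution is global.

We now apply Duhamel's formula on unit time intervals, first to $v_x$, which is bounded in $L^2+L^\infty$, and then to $u$. For $\tau\le1$ the operator $\partial_xe^{\tau\partial_x^2}$ maps $L^2$ into $H^{3/4}\subset C^{1/4}$ with norm $O(\tau^{-7/8})$. Thus $v_x$, $u$ and $q$ are uniformly bounded in $C^{1/4}(\mathbb R)$ for $t\ge2$.

The function $r=m_x-(M^2/4-m^2)/(2\alpha)$ vanishes at $\pm\infty$, and $r_x=u\Xi$. In particular $\int u\Xi=0$, so
\[
\int u\Xi^2=\int u\Xi\,\big(q-q(X)\big)-\int\Xi J .
\]
Since $|q-q(X)|^2\le|x-X|\,\|q_x\|^2$, this gives
\[
\|r\|_\infty^2\le M\int u\Xi^2\le C\Big(\|q_x\|^2+\int\frac{J^2}u\Big).
\]
By (\ref{bd}), the right side is integrable in time.

Let $t_j\to\infty$, and choose $s_j\in[t_j-1,t_j]$ with $\|r(s_j)\|_\infty+\|q_x(s_j)\|\to0$. Then $m(\cdot+X(s_j),s_j)$ converges to the solution of $m'=(M^2/4-m^2)/(2\alpha)$ with $m(0)=0$, which is $\bar m$. The convergence is uniform, since $m$ is monotone and $|m|\le M/2$. By (\ref{bd}),
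\[
\|m(t_j)-m(s_j)\|_{L^1}\le\int_{s_j}^{t_j}\|J\|_{L^1}\to0 .
\]
As $m$ is uniformly Lipschitz in $x$, this difference also tends to zero uniformly. Hence $X(t_j)-X(s_j)\to0$, and $m(\cdot+X(t_j),t_j)\to\bar m$ uniformly. The $C^{1/4}$ bound then gives $u(\cdot+X(t_j),t_j)\to U$ uniformly. Equality of the masses gives convergence in $L^1$.

Finally, by Duhamel's formula $q(t_j)$ is the sum of a function bounded by $\|q(s_j)\|_\infty\to0$ and a function tending to zero in $L^1$. The $C^{1/4}$ bound implies $\|q(t_j)\|_\infty\to0$. Since $v_x=q-m/\alpha$, the proof is complete. \hfill$\square$

\section{Conclusion}

Integrability at $\alpha=2$ provides closed formulas, but the solitons do not depend on it. There is exactly one for every diffusion coefficient, velocity and mass, and the only other waves are the constant states and fronts of Theorem~1. The negativity of $v$ noticed in \cite{S1} is unavoidable: no wave has $v$ bounded below, although a constant can be added to make it positive in any bounded region.

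If the chemical diffuses at least as fast as the cells, every moving soliton is nonlinearly stable, including the exact solitons (\ref{two}). This fails for sufficiently slow chemical diffusion. The soliton at rest attracts perturbations of any size in the class of Theorem~4.

We have not determined the smallest $\alpha$ above which all moving solitons are linearly stable; our results place it in $(0,1]$. We also leave open the behaviour of large perturbations of moving solitons, and whether the density still converges to the $\sech^2$ profile when the initial concentration is bounded.

\end{document}
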